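\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\D}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[Real zeroes without moment assumptions]{Real zeroes of random analytic functions without moment assumptions: a square root bound and Gaussian extremality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider spherical and Weyl polynomials, and flat and hyperbolic random analytic functions, with parameter $n$ and i.i.d.\ real coefficients. For every non-degenerate coefficient law, the expected number of zeroes in a compact interval not containing the origin is $O(\sqrt n)$, with an asymptotic constant independent of the law. No moment is needed, apart from a logarithmic one for the two infinite series. For symmetric laws the expectation is asymptotically at most $\sqrt2$ times its Gaussian value. Under a mild regularity condition on the tail, $\sqrt2$ can be replaced by the optimal constant $1$, and the Gaussian asymptotics holds if and only if the law is in the domain of attraction of the normal law. Asymmetric laws can produce more real zeroes than the Gaussian one.
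\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Let $\xi,\xi_0,\xi_1,\ldots$ be i.i.d.\ real random variables. If they are centered and have finite variance, then $\sum_{k=0}^n\xi_kz^k$ has about $\frac2\pi\log n$ real zeroes on average. This is due to Kac~\cite{Kac} in the Gaussian case and to Ibragimov and Maslova~\cite{IM} in general. Logan and Shepp~\cite{LS} found that symmetric stable coefficients give a larger constant. Shepp asked whether the bound $O(\log n)$ holds for \emph{every} law, and S\"oze~\cite{S1,S2} proved that it does; see~\cite{DNPTV} for an extension to derivatives.

We study the same question, and the problem of the extremal law, for the ensembles associated with the geometries of constant curvature.

\subsection{The four ensembles}
Let $P_n(z)=\sum_{k\ge0}f_{n,k}\xi_kz^k$, with $f_{n,k}$ taken from the following table. The last two columns give a real domain $\mathcal D$ and a function $\gamma$ on it.
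\[
\begin{array}{l|c|c|c}
 & f_{n,k}^2 & \mathcal D & \pi\gamma(x)\\ \hline
\text{spherical polynomials} & \binom nk & \R & (1+x^2)^{-1}\\
\text{flat functions} & n^k/k! & \R & 1\\
\text{hyperbolic functions} & \binom{n+k-1}{k} & (-1,1) & (1-x^2)^{-1}\\
\text{Weyl polynomials} & \1_{\{k\le n\}}\,n^k/k! & (-1,1) & 1
\end{array}
\]
Throughout, $\xi$ is non-degenerate. In the flat and hyperbolic cases, and only there, we assume $\E\log(1+|\xi|)<\infty$, so that the series converges. Fix a compact interval $J\subset\mathcal D\setminus\{0\}$ of positive length. Let $N_n(J)$ be the number of zeroes of $P_n$ in $J$, counted with multiplicity, and put $N_n(J)=0$ if $P_n\equiv0$.

For Gaussian coefficients the formulas of Edelman and Kostlan~\cite{EK} give
\begin{equation}\label{eq:univ}
\lim_{n\to\infty}\frac{\E N_n(J)}{\sqrt n}=G(J):=\int_J\gamma(x)\D x.
\end{equation}
Tao and Vu~\cite{TV} proved universality for centered coefficients with a moment of order $2+\eps$. Flasche and Kabluchko~\cite{FK} proved~\eqref{eq:univ} for all centered laws of finite variance. They remarked that their proof extends to the domain of attraction of the normal law, and suggested that this is close to the limit of validity of~\eqref{eq:univ}. Recent work on Weyl polynomials~\cite{ANW,AN} gives finer results under stronger moment assumptions.

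Much less is known for a general law. Under a logarithmic moment, the equidistribution of complex zeroes~\cite{KZ} gives $N_n(J)=o(n)$ in probability. The proof in~\cite{S2} needs exchangeable coefficients, a property destroyed by the weights $f_{n,k}$. The bound in~\cite{S1} involves the number of vertices of the Newton polygon, which here can be of order $n$.

\subsection{Main results}
The first theorem answers the analogue of Shepp's question.

\begin{theorem}\label{thm:all}
There is a constant $C$, depending only on the ensemble and on $J$, such that for every law of $\xi$,
\[
\limsup_{n\to\infty}\frac{\E N_n(J)}{\sqrt n}\le C .
\]
\end{theorem}

The second theorem shows that, in contrast with the result of Logan and Shepp, the universal value $G(J)$ is also an extremal one.

\begin{theorem}\label{thm:sym}
Let $\xi$ be symmetric.
\begin{enumerate}
\item[(a)] We have $\limsup_{n\to\infty}n^{-1/2}\,\E N_n(J)\le\sqrt2\,G(J)$.
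\item[(b)] If $x\mapsto\P[\xi^2>x]$ is convex for large $x$, then
\[
\limsup_{n\to\infty}\frac{\E N_n(J)}{\sqrt n}\le G(J).
\]
In this case~\eqref{eq:univ} holds if and only if $\xi$ belongs to the domain of attraction of the normal law.
\end{enumerate}
\end{theorem}

The condition in (b) holds whenever $\xi$ has a density which is monotone near infinity. It places no restriction on the size of the tail, and it does not require $\xi$ to lie in any domain of attraction. Gaussian extremality can fail without symmetry.

\begin{proposition}\label{prop:skew}
For spherical polynomials there are an interval $J$ and a law of $\xi$ such that $\limsup_{n\to\infty} n^{-1/2}\,\E N_n(J)>G(J)$.
\end{proposition}

\subsection{Method of proof}
As in~\cite{FK}, we work in windows of length $n^{-1/2}$ and combine a local limit with uniform integrability. For symmetric $\xi$, the local limits along subsequences are L\'evy noises smoothed by the kernel $\e^{-u^2}$.

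The main idea, in Section~\ref{sec:levy}, is to compare such a process with a single sinusoid of random amplitude having the same one-dimensional distribution. The Fourier form of the Rice formula, which goes back to~\cite{Kac,LS}, is concave in the characteristic exponent. Its tangent at the sinusoid only involves the effect of adding one bump to a sinusoid, and this can be computed exactly.

Section~\ref{sec:window} treats the local limit and deduces the theorems from a uniform integrability estimate. That estimate is proved for arbitrary laws in Section~\ref{sec:ui}. The use of Jensen's formula there is classical, and the argument with Tur\'an's lemma in Section~\ref{sec:crude} is adapted from~\cite{S1}.

\subsection{Comments}
We expect that the constant $1$ is valid for all symmetric laws, but we have not proved this. The convexity condition is used only to make a certain planar distribution radially monotone. We do not know the best constant in Theorem~\ref{thm:all}.

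\subsection{Notation}
Constants $C,c>0$ may depend on the ensemble and on $J$, but not on $n$ or on the law of $\xi$. Statements hold for $n\ge n_0$, where $n_0$ may depend on the law. We write $g(u)=\e^{-u^2}$ and $x\wedge y=\min(x,y)$. Derivatives of convex functions are right derivatives.

\section{Zeroes of smoothed L\'evy noise}\label{sec:levy}

\subsection{The limit process}
Let $(L(u))_{u\in\R}$ be a symmetric L\'evy process with
\[
-\log\E\e^{\I\theta L(1)}=\psi(\theta)=\frac{v\theta^2}2+\int_0^\infty(1-\cos\theta y)\,\nu(\mathrm dy).
\]
We call $L$ \emph{admissible} if $(v,\nu)\neq(0,0)$ and $\iint1\wedge(y^2g(u)^2)\D u\,\nu(\mathrm dy)<\infty$. The integral remains finite if $g(u)$ is replaced by $\sup_{|z|\le R}|g(z-u)|$. Hence
\[
F(z)=F_L(z):=\int_\R g(z-u)\D L(u)
\]
is a random entire function, stationary on $\R$. Let $\rho_L$ be its expected number of zeroes in $[0,1]$. If $\nu=0$, then $F$ is Gaussian with correlation function $\e^{-x^2/2}$, and $\rho_L=1/\pi$.

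\begin{lemma}\label{lem:simple}
Almost surely, $F(0)\ne0$ and $F$ has no multiple real zeroes.
\end{lemma}
\begin{proof}
For $\nu=0$ this is Bulinskaya's lemma. Let $\nu\ne0$. Then $F(0)$ and $F(1)-F(0)$ are infinitely divisible with infinite L\'evy measures, so they have no atoms. In particular $F$ is a.s.\ not constant.

Fix a non-constant real entire function $h$ and $y\neq0$, and put $Q(x,u)=h(x)+yg(x-u)$. Suppose $Q=\partial_xQ=0$ at $(x,u)$. If $\partial_uQ\ne0$ there, then $u$ is a critical value of the projection of the curve $\{Q=0\}$ to the $u$-axis. Otherwise $x=u$ and $h(u)=-y$. By Sard's theorem, such $u$ form a null set. By the Mecke formula, the expected number of jumps of $L$ on the event that $F$ has a multiple real zero is therefore $0$. Since $L$ has jumps a.s., this event is null.
\end{proof}

\begin{proposition}\label{prop:levy}
For every admissible $L$ we have $\rho_L\le\sqrt2/\pi$. If $x\mapsto\nu((\sqrt x,\infty))$ is convex and $\nu\neq0$, then $\rho_L<1/\pi$.
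\end{proposition}

\subsection{Comparison with a sinusoid}
The characteristic function of $(F(0),F'(0))$ is $\e^{-\Psi}$, where
\[
\Psi(p,q)=\int_\R\psi\bigl(pg(u)+qg'(u)\bigr)\D u .
\]
Let $\mathcal U$ be the class of mixtures of $\delta_0$ and of uniform distributions on discs in $\R^2$ centered at $0$. These are the laws which are radially non-increasing, with a possible atom at $0$. The class is closed under convolutions and weak limits.

\begin{lemma}\label{lem:planar}
There is a rotation invariant random vector $X$ in $\R^2$ with characteristic function $\exp(-\Psi(\sqrt{p^2+q^2},0))$. If $x\mapsto\nu((\sqrt x,\infty))$ is convex, then the law of $X$ belongs to $\mathcal U$.
\end{lemma}
\begin{proof}
Let $\Theta$ be uniform on $[0,2\pi]$. For $x>0$,
\[
\frac{\int g(u)^{2x}\D u}{\E|\cos\Theta|^{2x}}
=\frac{\pi}{\sqrt2}\,\frac{\Gamma(x+1)}{\sqrt x\,\Gamma(x+\frac12)}
=\frac{\pi}{\sqrt2}\exp\int_0^\infty\e^{-xt}\,\frac{\tanh(t/4)}{2t}\D t .
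\]
To check the last identity, differentiate the logarithms, use the integral formula for the digamma function, and let $x\to\infty$. The right-hand side is completely monotone. By Bernstein's theorem it equals $\int r^{2x}m(\mathrm dr)$ for a positive measure $m$ on $(0,1]$. Uniqueness of the Mellin transform shows that the image of Lebesgue measure under $g$ equals the image of $m(\mathrm dr)\,\P[\Theta\in\mathrm d\theta]$ under $r|\cos\theta|$.

Take $X$ infinitely divisible, with an isotropic Gaussian part of variance $v\int g^2$ in each coordinate. As its L\'evy measure take the image of $\nu(\mathrm dy)\,m(\mathrm dr)\,\P[\Theta\in\mathrm d\theta]$ under $yr(\cos\theta,\sin\theta)$. Then $X$ is rotation invariant, and its first coordinate has the law of $F(0)$.

Under the convexity assumption, $\nu$ is a mixture of measures for which $y^2$ is uniform on an interval $(0,w)$. The L\'evy measure of $X$ is then a mixture of uniform measures on centered discs. Compound Poisson approximation completes the proof.
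\end{proof}

For $\kappa\ge1$ and $r>0$ define
\begin{equation}\label{eq:Phi}
\Phi_\kappa(r)=\frac1\pi\int_\R\biggl(\max\biggl\{\kappa,\frac{|g'(u)|}{\sqrt{r^2-g(u)^2}}\biggr\}\1_{\{g(u)<r\}}-\kappa\biggr)\D u .
\end{equation}
This is the mean change in the number of zeroes of $r\cos(\kappa u+\Theta)$ when $g(u)$ is added to it.

\begin{lemma}\label{lem:tangent}
If $v>0$ and $\nu$ is finite with bounded support, then for every $\kappa\geq1$,
\begin{equation}\label{eq:tangent}
\rho_L\le\frac\kappa\pi+\int_0^\infty\E\,\Phi_\kappa(|X|/y)\,\nu(\mathrm dy).
\end{equation}
\end{lemma}
\begin{proof}
For a Schwartz function $\chi$ on $\R^2$ put
\[
\cI(\chi)=\frac1{4\pi^2}\iint\frac{2\chi(p,0)-\chi(p,q)-\chi(p,-q)}{q^2}\D p\D q .
\]
We use three properties of this linear functional.
\begin{enumerate}
\item[(i)] If $\chi$ is the characteristic function of a density $h$, then $\cI(\chi)=\int|y|\,h(0,y)\D y$. This follows from Fourier inversion and $|y|=\pi^{-1}\int(1-\cos qy)q^{-2}\D q$.
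\item[(ii)] If $\chi_1\ge\chi_2$, with equality on the line $q=0$, then $\cI(\chi_1)\le\cI(\chi_2)$.
\item[(iii)] If $\chi$ depends only on $p^2+\kappa^2q^2$, then $\cI(\chi)=\frac\kappa\pi\chi(0,0)$. This follows from polar coordinates, Frullani's integral and $\int_0^{2\pi}\log|\cos\theta|\,\sin^{-2}\theta\D\theta=-2\pi$.
\end{enumerate}
The Rice formula, applied conditionally on the jumps of $L$, and (i) give $\rho_L=\cI(\e^{-\Psi})$.

Let $R(p,q)=\Psi(\sqrt{p^2+\kappa^2q^2},0)$, so that $\e^{-R}$ is the characteristic function of $(X_1,\kappa X_2)$. By convexity of the exponential, $\e^{-\Psi}\ge\e^{-R}(1+R-\Psi)$, with equality for $q=0$. Hence (ii) and (iii) give
\[
\rho_L\le\frac\kappa\pi+\cI\bigl(\e^{-R}(R-\Psi)\bigr).
\]
Since $\int g'^2=\int g^2$ and $\int gg'=0$, the Gaussian part of $R-\Psi$ is a non-negative multiple of $q^2$. By (ii) its contribution is non-positive. The jump part of $R$ contributes $0$ by (iii). The jump part of $-\Psi$ contributes
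\begin{equation}\label{eq:jump}
\iint\Bigl(\cI\bigl(\e^{-R}\cos(pyg(u)+qyg'(u))\bigr)-\frac\kappa\pi\Bigr)\D u\,\nu(\mathrm dy).
\end{equation}
The interchange of integrals is justified by the Gaussian decay of $\e^{-R}$ and of $g$.

The argument of $\cI$ in~\eqref{eq:jump} is the characteristic function of $(X_1,\kappa X_2)\pm y(g,g')$ with a fair sign. Given $|X|=r>yg$, the density of $X_1$ at $\mp yg$ is $\pi^{-1}(r^2-y^2g^2)^{-1/2}$. At this point $X_2$ equals $\sqrt{r^2-y^2g^2}$ times a fair sign. Since $\frac12(|A+B|+|A-B|)=\max(|A|,|B|)$, property (i) shows that the value of $\cI$ in~\eqref{eq:jump} is
\[
\frac1\pi\,\E\biggl[\max\biggl\{\kappa,\frac{y|g'|}{\sqrt{|X|^2-y^2g^2}}\biggr\};\ |X|>yg\biggr].
\]
Integration over $u$ and $y$ gives~\eqref{eq:tangent}.
\end{proof}

\subsection{Adding one bump to a sinusoid}

\begin{lemma}\label{lem:Phi}
We have $\Phi_{\sqrt2}\le0$. The function $\Phi_1$ is continuous and bounded above, and $\Phi_1(0+)=-\infty$. There is $r_0>0$ such that $\Phi_1<0$ on $(0,r_0)$ and $\Phi_1\ge0$ on $[r_0,\infty)$. Finally, $\int_0^\infty\Phi_1(r)\,r\D r=0$.
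\end{lemma}
\begin{proof}
By symmetry it suffices to consider $u>0$. The fraction in~\eqref{eq:Phi} is the derivative of $\theta(u)=\arccos(g(u)/r)$. It exceeds $\kappa$ exactly when
\[
h_\kappa(u):=(1+4u^2/\kappa^2)\,\e^{-2u^2}>r^2 .
\]
At a point where $h_\kappa(u)=r^2$ we have $\theta(u)=\arctan(2u/\kappa)$.

For $r<1$, the set $\{h_\kappa>r^2\}$ is an interval $(0,u_r)$, and $\theta$ vanishes where $g=r$. Thus
\begin{equation}\label{eq:Phiexpl}
\Phi_\kappa(r)=\frac2\pi\Bigl(\arctan\frac{2u_r}\kappa-\kappa u_r\Bigr),\qquad r<1 .
\end{equation}
For $\kappa=\sqrt2$ this is negative. Also $h_{\sqrt2}\le1$, so $\Phi_{\sqrt2}(r)=0$ for $r\ge1$.

Let $\kappa=1$ and $k(u)=\arctan2u-u$. The concave function $k$ is first positive and then negative, and $u_r$ increases to $\infty$ as $r$ decreases to $0$. For $r\ge1$ the integrand in~\eqref{eq:Phi} is non-negative. More precisely, $\Phi_1(r)=\frac2\pi(k(u^+)-k(u^-))$ if $\{h_1>r^2\}=(u^-,u^+)$, and $\Phi_1(r)=0$ if this set is empty. Together with~\eqref{eq:Phiexpl}, this proves all claims but the last.

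For fixed $u$, the integral of the integrand in~\eqref{eq:Phi} against $r\D r$ is $\frac12(g'(u)^2-g(u)^2)$. Its integral over $u$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levy}]
Choose finite measures $\nu_j\uparrow\nu$ with bounded support, and let $L_j$ have characteristics $(v+1/j,\nu_j)$. In the convex case, the image of $\nu$ under $y\mapsto y^2$ has a non-increasing density $\phi$. We then define $\nu_j$ by the density $(\phi\wedge j)\1_{(0,j)}$, which preserves convexity.

We have $F_{L_j}\to F_L$ in distribution, locally uniformly. Simple real zeroes persist under small perturbations. Hence Lemma~\ref{lem:simple} and Fatou's lemma give $\rho_L\le\liminf\rho_{L_j}$. Lemmas~\ref{lem:tangent} and~\ref{lem:Phi} with $\kappa=\sqrt2$ prove the first claim.

In the convex case, Lemma~\ref{lem:Phi} gives $\int_0^w\Phi_1(r)r\D r\le0$ for all $w>0$, with strict inequality for $w\le r_0$. Put $\Phi_1(0)=-\infty$. Then $\E\Phi_1(|X|/y)\le0$ for every law in $\mathcal U$. Equality forces $X$ to have a density which is constant on the disc of radius $r_0y$.

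This cannot happen for the vector of Lemma~\ref{lem:planar}. Indeed, its characteristic function $\chi$ is positive. If its density is bounded, then $\chi$ is integrable, and Fourier inversion shows that the density has a strict maximum at $0$.

The vectors associated with $L_j$ converge in distribution to $X$. The function $\Phi_1$ is upper semicontinuous and bounded above. So Fatou's lemma, applied to the non-positive integrands in~\eqref{eq:tangent}, yields
\[
\rho_L\le\frac1\pi+\int_0^\infty\E\,\Phi_1(|X|/y)\,\nu(\mathrm dy)<\frac1\pi. \qedhere
\]
\end{proof}

\section{The number of zeroes in a small window}\label{sec:window}

\subsection{The weights}
Write $J=\{\sigma\e^t:t\in I\}$ with $\sigma=\pm1$, and put $f(z)=P_n(\sigma\e^z)$. Let $Z_n(t)$ be the number of zeroes of $f$ in $[t,t+n^{-1/2}]$. All estimates below are uniform for $t$ in a fixed neighbourhood of $I$. Define
\[
\beta_k(t)=f_{n,k}\e^{kt},\qquad b_k=\frac{\beta_k(t)}{\max_j\beta_j(t)},\qquad w(t)=\pi\e^t\gamma(\e^t),\qquad \Delta=2w(t)\sqrt n .
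\]
Then $G(J)=\pi^{-1}\int_Iw(t)\D t$. Let $k_0$ be an index with $b_{k_0}=1$, and put $u_k=(k-k_0)/\Delta$. We set $b_k=0$ for $k<0$.

In the spherical, flat (or Weyl) and hyperbolic cases, the ratio $f_{n,k+1}^2/f_{n,k}^2$ equals $\frac{n-k}{k+1}$, $\frac n{k+1}$ and $\frac{n+k}{k+1}$, respectively. The following facts are read off from these ratios. There are constants $C_0,\eta>0$ such that:
\begin{enumerate}
\item[(W1)] $\log b_k$ is concave in $k$. Its second difference is at most $-c/n$ for $k\le C_0n$, and at least $-C/n$ for $|k-k_0|\le cn$. Moreover, $k_0\asymp n$.
\item[(W2)] $b_k=(1+o(1))\,g(u_k)$ for bounded $u_k$.
\item[(W3)] $b_k\le\e^{-2\eta k}$ for $k>C_0n$.
\end{enumerate}
By (W1), $b_{k+\lceil\sqrt n\rceil}\le\e^{-c}b_k$ for $k\ge k_0$, and similarly to the left of $k_0$. Concavity then gives, for $x>0$ and $0<\eps\le1$,
\begin{equation}\label{eq:W}
\sum_{k:\,b_k\le x}b_k\le C\sqrt n\,x,\qquad \#\{k:x\le b_k\le x\e^{\eps}\}\le C(1+\sqrt{n\eps}).
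\end{equation}

\subsection{The local limit}
Besides the L\'evy noise, there is one more local behaviour. A single huge coefficient far from $k_0$ may dominate the whole window, which then contains no zeroes.

\begin{lemma}\label{lem:local}
Let $\xi$ be symmetric and let $t_n\to t\in I$. Every sequence of values of $n$ has a subsequence along which one of the following holds.
\begin{enumerate}
\item[(i)] $Z_n(t_n)\to0$ in probability.
\item[(ii)] There are $a=a_n\to\infty$ and an admissible $L$ such that $a^{-1}\sum_{k\le\Delta}\xi_k\to L(1)$ in distribution, and $\limsup\E[Z_n(t_n)\wedge M]\le w(t)\rho_L$ for every $M$.
\end{enumerate}
If $\xi$ is in the domain of attraction of the normal law, then $Z_n(t_n)$ converges in distribution to the number of zeroes of the Gaussian process $F_L$ in $[0,w(t)]$.
\end{lemma}
\begin{proof}
By symmetry we may take $\sigma=1$. For $T\in\mathbb N$ choose $a$ such that
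\begin{equation}\label{eq:norm}
\sum_k\E[1\wedge z_k^2]=T,\qquad z_k:=|\xi_k|b_k/a .
\end{equation}
Then $a\to\infty$. The measures $\Delta(1\wedge y^2)\P[|\xi|/a\in\mathrm dy]$ have bounded mass. By a diagonal argument we may assume that they converge weakly on $[0,\infty]$ for every $T$. Write the limit as $v\delta_0+(1\wedge y^2)\nu(\mathrm dy)+v'\delta_\infty$. By (W2) and~\eqref{eq:norm},
\[
\int_\R\Bigl(vg(u)^2+\int1\wedge(y^2g(u)^2)\,\nu(\mathrm dy)+v'\Bigr)\D u\le T .
\]
So $v'=0$, and the process $L$ with characteristics $(v,\nu)$ is either zero or admissible. The limit theorem for triangular arrays gives $a^{-1}\sum_{k\le\Delta}\xi_k\to L(1)$.

The variable $Z_n(t_n)$ counts the zeroes in $[0,w(t_n)]$ of
\[
F_n(s)=\frac1a\sum_k\xi_kb_k\,\e^{2u_ks-s^2}.
\]
Put $R=2+\sup w$ and $A=10R$, and let $K$ be large. Indices $k>C_0n$ are negligible, both in $F_n$ on $\{|s|\le R\}$ and in~\eqref{eq:norm}. This follows from (W3) and $\sum_{k>C_0n}\P[|\xi|>\e^{\eta k}]\to0$. We omit them from now on.

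\smallskip\noindent\textit{Near indices: $|u_k|\le K$.}
By (W2) and the limit theorem for triangular arrays, these terms converge in distribution to $\int_{-K}^Kg(s-u)\D L(u)$. The convergence is locally uniform. Indeed, second moments are locally bounded after truncating $\xi_k/a$ at a large constant, and this truncation has no effect with probability close to $1$. As $K\to\infty$, the limit tends to $F_L$.

\smallskip\noindent\textit{Far indices: $|u_k|>K$.}
Call a far index \emph{small} if $z_k\le\e^{-A|u_k|}$, \emph{big} if $z_k>\e^{A|u_k|}$, and \emph{medium} otherwise. By (W1) there is an integer $\ell\le C\Delta$, independent of $K$, such that for large $K$ and $u_k>K$,
\begin{equation}\label{eq:shift}
b_{k-\ell}\ge\e^{Au_k}b_k,\qquad b_{k+\ell}\le\e^{-Au_k}b_k .
\end{equation}
The mirror inequalities hold for $u_k<-K$.

The terms with small indices are centered. By~\eqref{eq:shift} and~\eqref{eq:norm}, their sum has, for $|s|\le R$, second moment at most
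\[
C\sum_{|u_k|>K}\e^{-(2A-4R)|u_k|}\,\E\bigl[1\wedge z_k^2\e^{2A|u_k|}\bigr]\le CT\e^{-K}.
\]
By subharmonicity this sum is also uniformly small on $\{|s|\le R-1\}$, in probability.

The numbers $\pi_k=\P[z_k>1]$ are monotone on each side of $k_0$, and their sum is at most $T$. By~\eqref{eq:shift} and telescoping, the expected number of medium indices with $u_k>K$ is at most
\begin{equation}\label{eq:medium}
\sum_{u_k>K}(\pi_{k-\ell}-\pi_{k+\ell})\le\frac{2\ell T}{K\Delta-\ell}\le\frac{CT}K .
\end{equation}
The same bound holds for $u_k<-K$, and it remains true if $a$ is increased. Apply it with $az_k$ in place of $a$, conditionally on $z_k>1$. It shows that the expected number of pairs $k\neq l$ with
\[
|u_l|\ge|u_k|>K,\qquad z_k>1,\qquad \e^{-A|u_l|}<z_l/z_k\le\e^{A|u_l|}
\]
is at most $CT^2/K$. Finally, there are at most $K$ big indices with probability at least $1-T/K$.

Consider the event that there are no medium indices, no such pairs, and at most $K$ big indices. Suppose that a big index exists. On $[0,w(t_n)]$, the term of the big index with largest $z_k$ exceeds $\e^{7RK}$ in modulus. It also exceeds every other big term by a factor of at least $\e^{6RK}$. The near and small terms are bounded in probability. Hence, up to an event whose probability vanishes as $n\to\infty$ and then $K\to\infty$, the following dichotomy holds: either there is a big index and $Z_n(t_n)=0$, or $F_n$ consists of the near and small terms only.

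\smallskip\noindent\textit{Conclusion.}
Suppose $L\ne0$ for some $T$. By Lemma~\ref{lem:simple} and Hurwitz's theorem, the number of zeroes in the window is a.s.\ continuous at $F_L$. The dichotomy gives (ii).

Suppose $L=0$ for every $T$. Then the near indices contribute $o(1)$ to~\eqref{eq:norm}, and the small and medium ones contribute at most $CT/K$. So the expected number of big indices is at least $T/2$. By independence, one exists with probability at least $1-\e^{-T/2}$. Letting $T\to\infty$ gives (i).

In the normal domain of attraction, $\omega(x)=\E[1\wedge\xi^2/x^2]$ is regularly varying of index $-2$, and $\P[|\xi|>x]=o(\omega(x))$. The second property gives $\nu=0$. The first gives $\omega(a/b_k)\le Cb_k\omega(a)$. Thus the far indices contribute arbitrarily little to~\eqref{eq:norm} when $K$ is large. It follows that $v>0$ and that big indices are absent with probability close to $1$. This proves the last claim.
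\end{proof}

\subsection{Proof of Theorems~\ref{thm:all} and~\ref{thm:sym} assuming uniform integrability}
The next lemma does not require symmetry. It is proved in Section~\ref{sec:ui}.

\begin{lemma}\label{lem:ui}
There are events $\cG_n$ and random variables $H_n(t)\ge0$ such that
\[
\P[\cG_n]\to1,\qquad \E[N_n(J);\cG_n^c]=o(\sqrt n),\qquad \int\E H_n(t)\D t\le C,
\]
where the integral is over a neighbourhood of $I$. For every $M\in\mathbb N$ and all sufficiently large $n$, uniformly in $t$,
\begin{equation}\label{eq:ui}
Z_n(t)\1_{\cG_n}\le MW+H_n(t)/M
\end{equation}
with a random variable $W=W_{n,M}(t)\geq 0$ satisfying $\E W^{3/2}\le C$.
\end{lemma}

Write $I=[\alpha,\alpha']$. Then
\begin{equation}\label{eq:sandwich}
\int_\alpha^{\alpha'-n^{-1/2}}Z_n(t)\D t\le\frac{N_n(J)}{\sqrt n}\le\int_{\alpha-n^{-1/2}}^{\alpha'}Z_n(t)\D t .
\end{equation}
Theorem~\ref{thm:all} follows from the upper bound and Lemma~\ref{lem:ui} with $M=1$.

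\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Put $e_n(t)=\E[Z_n(t);\cG_n]$ and $h_n(t)=\E H_n(t)$. For $H\geq1$, the set $\{h_n>H\}$ has measure at most $C/H$. By~\eqref{eq:ui} with $M=\lceil\sqrt H\rceil$, the integral of $e_n$ over this set is at most $C/\sqrt H$ for large $n$.

Now let $h_n(t_n)\le H$. For any events $E_n$, \eqref{eq:ui} and H\"older's inequality give
\[
\E[Z_n(t_n);\cG_n\cap E_n]\le CM\,\P[E_n]^{1/3}+H/M .
\]
Thus the variables $Z_n(t_n)\1_{\cG_n}$ are uniformly integrable. Choose $t_n$ and a subsequence along which the upper limit below is attained. Lemma~\ref{lem:local} shows that
\begin{equation}\label{eq:sup}
\limsup_{n\to\infty}\ \sup_{t:\,h_n(t)\le H}\frac{e_n(t)}{w(t)}
\end{equation}
is either $0$, or at most $\rho_L$ for some limit $L$ as in part (ii) of that lemma.

By Proposition~\ref{prop:levy}, the quantity~\eqref{eq:sup} is at most $\sqrt2/\pi$. In case (b), the function $\nu((\sqrt x,\infty))$ is the limit of $\Delta\P[\xi^2>a^2x]$ at its continuity points. It is therefore convex, and~\eqref{eq:sup} is at most $1/\pi$. Inserting these bounds in~\eqref{eq:sandwich} and letting $H\to\infty$ proves both upper bounds.

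If $\xi$ is in the normal domain of attraction, Lemma~\ref{lem:local} and Fatou's lemma give $\liminf\E Z_n(t)\ge w(t)/\pi$. The lower bound in~\eqref{eq:sandwich} then yields~\eqref{eq:univ}.

Suppose that $\xi$ is not in this domain. Then there are $x_j\to\infty$ with $\liminf\P[|\xi|>x_j]/\omega(x_j)>0$. Choose $n_j$ with $\sqrt{n_j}\,\omega(x_j)\to1$. We claim that every limit $L$ in Lemma~\ref{lem:local}(ii) along a subsequence of $(n_j)$ has $\nu\ne0$. Otherwise $\Delta\P[|\xi|>\eps a]\to0$ for every $\eps>0$, so that eventually $x_j<\eps a$. Then
\[
v=\lim\Delta\,\eps^2\omega(\eps a)\le\eps^2\limsup\Delta\,\omega(x_j)\le C\eps^2 .
\]
Hence $v=0$, contradicting admissibility.

Along $(n_j)$, the quantity~\eqref{eq:sup} is therefore strictly less than $1/\pi$ for every $H$. Fix $H_0$ such that $\{h_n\le H_0\}$ always covers half of $I$. Use the strict bound on this set, and the previous bounds on its complement. This gives $\limsup_jn_j^{-1/2}\E N_{n_j}(J)<G(J)$.
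\end{proof}

\section{Uniform integrability for arbitrary laws}\label{sec:ui}

In this section $\xi$ need not be symmetric. Let $m$ be a median of $\xi$, and put $\zeta=\xi-m$ and $\zeta_k=\xi_k-m$.

\subsection{Two convex majorants}
Choose $a$ such that $\sqrt n\,\E[1\wedge\zeta^2/a^2]=1$. Then $a\to\infty$, so $\mu:=m+\E[\zeta;|\zeta|\le a]$ satisfies $|\mu|\le2a$ for large $n$. Call $k$ \emph{large} if $|\zeta_k|>a$. Define
\begin{gather*}
B(t)=\Bigl(n^{-1/2}\sum_k\beta_k(t)^2\Bigr)^{1/2}\asymp\max_k\beta_k(t),\qquad S(t)=\sum_k(1+|\xi_k|)\beta_k(t),\\
U_0(t)=aB(t)+\sum_{k\text{ large}}|\zeta_k|\beta_k(t),\qquad U(t)=U_0(t)+\1_{\{\sigma=1\}}|\mu|\sum_k\beta_k(t).
\end{gather*}
We decompose
\begin{equation}\label{eq:dec}
f(z)=\mu\sum_k\sigma^k\beta_k(z)+\sum_{k\text{ large}}\zeta_k\sigma^k\beta_k(z)+Y(z).
\end{equation}
Here $Y$ is a sum of independent centered terms, and $\E|Y(z)|^2\le a^2B(\operatorname{Re}z)^2$. If $\sigma=-1$ and $|\operatorname{Im}z|\le1$, Abel summation bounds the first term by $CaB(\operatorname{Re}z)$. In all cases, therefore,
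\begin{equation}\label{eq:upper}
|f(z)|\le U(\operatorname{Re}z)\,(C+\tilde Y(z)),\qquad \tilde Y\geq0,\quad \E\tilde Y(z)^2\le1 .
\end{equation}

The functions $\log U$ and $\log S$ are convex and non-decreasing. Their sum $\varphi$ satisfies
\begin{equation}\label{eq:slope}
\E\varphi'(t)\le Cn .
\end{equation}
For polynomials, $\varphi'\le2n$. For the two series there is $\vartheta<1$ with $\beta_k(t+c)\le\e^{Cn}\vartheta^k$. Put $\Sigma=\sum_k|\xi_k|\vartheta^k$; the logarithmic moment gives $\E\log(1+\Sigma)<\infty$. Since $S\ge1$ and $U\ge an^{-1/4}$, we have $\varphi(t+c)-\varphi(t)\le Cn+2\log(1+\Sigma)$. Convexity yields~\eqref{eq:slope}.

We also need a global bound:
\begin{equation}\label{eq:global}
N_n(J)\le Cn+W_0,\qquad\text{with $W_0$ integrable and independent of $n$}.
\end{equation}
Again this is clear for polynomials. For the series, fix radii $r_1<r_2$ in $\mathcal D$ with $J\subset(-r_1,r_1)$. Jensen's formula bounds $N_n(J)$ by $C\log(\max_{|z|=r_2}|P_n|/\max_{|z|=r_1}|P_n|)$. The numerator is at most $\e^{Cn}\Sigma$, after increasing $\vartheta$ if necessary. Fix $c_1>0$ with $\P[|\xi|>c_1]>0$, and let $j$ be the first index with $|\xi_j|>c_1$. By Cauchy's inequality the denominator is at least $c_1r_1^j/\sqrt{j!}$. Since $j$ is geometric, \eqref{eq:global} follows.

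\subsection{A crude lower bound}\label{sec:crude}
We use Tur\'an's lemma in the form stated in~\cite{S1}. For distinct integers $k_1,\ldots,k_\ell$ and an interval $I_0$ of length at most $2\pi$,
\[
\max_{y\in I_0}\Bigl|\sum_{j=1}^\ell c_j\e^{\I k_jy}\Bigr|\ge(c|I_0|)^{\ell-1}\sum_{j=1}^\ell|c_j| .\]

\begin{lemma}\label{lem:crude}
For each $t$, with probability at least $1-n^{-5}$,
\begin{equation}\label{eq:crude}
f^*:=\max_{0\le y\le1/n}|f(t+\I y)|\ge\e^{-C\log^2n}S(t).
\end{equation}
\end{lemma}
\begin{proof}
Pair the quantiles of $\xi$ of orders $p$ and $1-p$. In this way $\xi_k$ is chosen by an independent fair coin from an i.i.d.\ sequence of pairs $\xi_k^-\le m\le\xi_k^+$. Put $d_k=\xi_k^+-\xi_k^-$, so that $|\zeta_k|\le d_k$. Let $\ell=\lceil10\log_2n\rceil$. Let $\mathcal K$ consist of the $\ell$ indices with the largest values of $d_k\beta_k$, and let $\delta$ be the smallest of these values.

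Since $\xi$ is non-degenerate, $\delta\ge n^{-1/4}\max_k\beta_k$ with probability at least $1-n^{-10}$. In the series cases, fewer than $\ell$ indices $k>C_0n$ have $d_k>\e^{\eta k}$, again with probability at least $1-n^{-10}$. This is because the expected number of such indices tends to $0$. On these events, (W3) and~\eqref{eq:W} give
\[
(1+|m|)\sum_k\beta_k+\sum_{k\notin\mathcal K}|\zeta_k|\beta_k\le n^2\delta .
\]
With $\tau=(c/n)^{\ell}$, Tur\'an's lemma now yields
\begin{equation}\label{eq:turan1}
f^*\ge\tau\sum_{k\in\mathcal K}|\zeta_k|\beta_k-n^2\delta\ge\tau S(t)-2n^2\delta .
\end{equation}

Condition on the pairs and on the coins outside $\mathcal K$. By Tur\'an's lemma, two different outcomes of the coins in $\mathcal K$ give functions which differ by at least $\tau\delta$ somewhere on the segment. So at most one outcome has $f^*<\tau\delta/2$, and this has probability at most $2^{-\ell}$. Otherwise $\delta\le2f^*/\tau$, and~\eqref{eq:turan1} gives $S(t)\le5n^2\tau^{-2}f^*$.
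\end{proof}

\subsection{The probability of small values}

\begin{lemma}\label{lem:small}
For $1\le\lambda\le\log^2n$ we have $\P[|f(t)|<\e^{-\lambda}U(t)]\le C\lambda^{-2}$.
\end{lemma}
\begin{proof}
We may assume that $\lambda$ exceeds a large constant. Divide everything by $\max_k\beta_k(t)$, so that $\beta_k$ becomes $b_k$. Put $z_k=|\zeta_k|b_k$, and choose $\delta>0$ such that
\[
\sum_k\E[1\wedge z_k^2/\delta^2]=\lambda^4 .
\]
By (W2), $\P[|\zeta|>\delta]\le C\lambda^4/\sqrt n$. Put $z^*=\max(\delta,\max_kz_k)$ and $\eps=2\e^{-\lambda/3}$. We show that each of the following five statements fails with probability at most $C\lambda^{-2}$.

\smallskip\noindent(1) \textit{$|f(t)|>\delta$.}
Esseen's form of the Kolmogorov--Rogozin inequality~\cite{Es} states that, for independent $X_k$ with independent copies $X_k'$,
\[
\sup_x\P\Bigl[\Bigl|\sum X_k-x\Bigr|\le\delta\Bigr]\le C\Bigl(\sum\E\bigl[1\wedge(X_k-X_k')^2/\delta^2\bigr]\Bigr)^{-1/2}.
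\]
Combine it with the symmetrization inequality $\P[|\zeta|>x]\le2\P[|\xi-\xi'|>x]$.

\smallskip\noindent(2) \textit{$\sum_kz_k^2\le\lambda^6(z^*)^2$ and $\sum_{k\text{ large}}z_k\le\lambda^6z^*$.}
We have $z_k\le z^*(1\wedge z_k/\delta)$, so the first bound follows from Markov's inequality. For the second, \eqref{eq:W} gives
\[
\sum_k1\wedge(yb_k/\delta)\le\#\{k:yb_k>\delta\}+C\sqrt n\qquad\text{for all }y>0 .
\]
Since $\P[|\zeta|>a]\le n^{-1/2}$, it follows that $\E\sum_{k\text{ large}}1\wedge(z_k/\delta)\le\lambda^4+C$. Apply Markov's inequality again.

\smallskip\noindent(3) \textit{$\sum_kz_k^2\ge\e^{-\lambda/2}a^2$.}
By (W1), at least $c\sqrt{n\lambda}$ indices have $b_k\ge\e^{-\lambda/4}$. If (3) fails, the sum of $1\wedge\zeta_k^2/a^2$ over these indices is less than $1$. The summands are independent and lie in $[0,1]$, and the sum has mean at least $c\sqrt\lambda$. So the probability is at most $C\e^{-c\sqrt\lambda}$.

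\smallskip\noindent(4) \textit{$|Y(t)|\le\lambda aB(t)$.} This is Chebyshev's inequality.

\smallskip\noindent(5) \textit{There is no $k$ with $z_k>\delta/\eps$ and $|f(t)|<\eps z_k$.}
Fix $k$, and let $\tilde f$ be obtained from $f(t)$ by resampling $\zeta_k$. It has the law of $f(t)$ and is independent of $\zeta_k$. With probability at least $1/2$, the new term has modulus at most $\delta$. If $k$ violates (5), we then have $\bigl||\tilde f|-z_k\bigr|\le2\eps z_k$. Hence the probability that (5) fails is at most
\[
2\sup_{x\ge0}\sum_k\P\bigl[z_k>\delta,\ |x-z_k|\le2\eps z_k\bigr].
\]
Write each $z_k$ here as $|\zeta|b_k$. For a fixed value of $|\zeta|$, at most $C(1+\sqrt{n\eps})$ indices qualify, by~\eqref{eq:W}. None qualifies unless $|\zeta|>\delta$. So the probability is at most $C\lambda^4(n^{-1/2}+\sqrt\eps)\le C\lambda^{-2}$.

\smallskip
Assume (1)--(5). By (2) and (3), $U_0(t)\le\e^{\lambda/3}z^*$. If $U(t)>2\e^{\lambda/3}U_0(t)$, then $\sigma=1$ and the first term in~\eqref{eq:dec} dominates. By (4) we then have $|f(t)|\ge U(t)/2$.

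Otherwise $\e^{-\lambda}U(t)\le\eps z^*$. If $|f(t)|<\e^{-\lambda}U(t)$, then (1) gives $\delta<|f(t)|<\eps z^*$. This forces $z^*=z_k$ for some $k$ and contradicts (5).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ui}}
Let $\cG_n$ be the event that~\eqref{eq:crude} holds at all points of $n^{-1}\mathbb Z$ in a fixed neighbourhood of $I$. Then $\P[\cG_n^c]\le Cn^{-4}$. By~\eqref{eq:global}, $\E[N_n(J);\cG_n^c]$ is bounded.

Put $r=1/(M\sqrt n)$, and let $Z(t,r)$ be the number of zeroes of $f$ in $[t-r/2,t+r/2]$. Define
\[
V(t)=\varphi'(t+4r)-\varphi'(t-4r),\qquad \Lambda(t)=\log^+\frac{U(t)}{|f(t)|}.
\]
Let $\bar Y(t)$ be the average of $\tilde Y$ over the circle of radius $r$ around $t$. Apply Jensen's formula on this circle, and use~\eqref{eq:upper} and the convexity of $\log U$. This gives
\[
Z(t,r)\le C\bigl(1+\Lambda(t)+\bar Y(t)+rV(t)\bigr).
\]
On $\cG_n$ there is a point $z_0$ with $|z_0-t|\le2/n$ and $|f(z_0)|\ge\e^{-C\log^2n}S(\operatorname{Re}z_0)$. Apply Jensen's formula on the circle of radius $2r$ around $z_0$, and use $|f(z)|\le S(\operatorname{Re}z)$. This gives $Z(t,r)\le C(\log^2n+rV(t))$. Together, the two bounds yield
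\[
Z(t,r)\1_{\cG_n}\le C\bigl(W_1(t)+rV(t)\bigr),\qquad W_1(t):=1+\Lambda(t)\wedge\log^2n+\bar Y(t).
\]
By Lemma~\ref{lem:small} and~\eqref{eq:upper}, $\E W_1(t)^{3/2}\le C$.

Finally, $Z_n(t)\le r^{-1}\int Z(t',r)\D t'$, where $t'$ ranges over $[t-r,t+n^{-1/2}+r]$. We obtain~\eqref{eq:ui}, with $W$ a constant multiple of the average of $W_1$ over this interval, and
\[
H_n(t)=Cn^{-1/2}\bigl(\varphi'(t+6n^{-1/2})-\varphi'(t-6n^{-1/2})\bigr).
\]
Since $\varphi'\ge0$, the bound~\eqref{eq:slope} gives $\int\E H_n(t)\D t\le C$. \qed

\section{An asymmetric example}

\begin{proof}[Proof of Proposition~\ref{prop:skew}]
For $j\ge5$ put $n_j=2^{j!}$ and
\[
\P[\xi=n_j^2]=0.4\,n_j^{-1/2},\qquad \P[\xi=-n_j^{7/4}]=\pi^{-1/2}n_j^{-1/4},
\]
and place the remaining mass at $0$. Take $n=n_j$ and $\sigma=1$, and normalize the local function $F_n$ from Section~\ref{sec:window} by $a=n^2$. Here $\Delta=\kappa\sqrt n$, where $\kappa=1/\cosh t\le1$.

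Values with index larger than $j$ are absent with probability tending to $1$. Those with smaller index contribute $o(1)$. The values $n^2$ converge to a Poisson process $(v_i)$ of intensity $\lambda=0.4\kappa$, and the values $-n^{7/4}$ obey a law of large numbers. Indices with large $|u_k|$ are negligible by a first moment bound. Thus, locally uniformly in distribution,
\[
F_n(s)\to F(s)=\sum_ig(s-v_i)-\kappa .
\]

The function $F$ is positive at each $v_i$. Consider a gap of length $d\ge2$ between consecutive points, and let $\kappa$ be close to $1$. By Markov's inequality, $F$ is negative at the midpoint of the gap with probability at least
\[
q(d)=1-\frac{\lambda\sqrt\pi\,\operatorname{erfc}(d/2)}{\kappa-2\e^{-d^2/4}} .
\]
Each such gap contains two sign changes, and gap lengths are exponential with parameter $\lambda$.

The function $q$ is increasing. For $\kappa=1$ it exceeds $0.57$, $0.78$, $0.90$ and $0.96$ at $d=2$, $2.2$, $2.5$ and $3$, respectively. So the expected number of sign changes per unit length is at least
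\[
0.8\bigl(0.57\e^{-0.8}+0.21\e^{-0.88}+0.12\e^{-1}+0.06\e^{-1.2}\bigr)>0.324 .
\]
By continuity it exceeds $0.32$ for $t$ in a small interval $I$ around $0$. Sign changes persist under small perturbations. Hence Fatou's lemma and~\eqref{eq:sandwich} give
\[
\liminf_{j\to\infty}\frac{\E N_{n_j}(J)}{\sqrt{n_j}}\ge0.32\int_Iw(t)\D t>G(J),
\]
because $1/\pi<0.32$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} A.~Aguirre and H.~H.~Nguyen. Central limit theorem for real zeros of random Weyl polynomials with general coefficients. arXiv:2609.06754, 2026.
\bibitem{ANW} A.~Aguirre, H.~H.~Nguyen and J.~Wang. Real roots of random Weyl polynomials with general coefficients: expectation and variance. arXiv:2511.07735, 2025.
\bibitem{DNPTV} V.~H.~Do, H.~H.~Nguyen, K.~H.~Phan, T.~Tran and V.~H.~Vu. The anti-concentration phenomenon with respect to random permutations. arXiv:2512.21779, 2025.
\bibitem{EK} A.~Edelman and E.~Kostlan. How many zeros of a random polynomial are real? \emph{Bull. Amer. Math. Soc.} 32 (1995), 1--37.
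\bibitem{Es} C.-G.~Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 290--308.
\bibitem{FK} H.~Flasche and Z.~Kabluchko. Real zeroes of random analytic functions associated with geometries of constant curvature. arXiv:1802.02390, 2018.
\bibitem{IM} I.~A.~Ibragimov and N.~B.~Maslova. On the expected number of real zeros of random polynomials. I. Coefficients with zero means. \emph{Theory Probab. Appl.} 16 (1971), 228--248.
\bibitem{KZ} Z.~Kabluchko and D.~Zaporozhets. Asymptotic distribution of complex zeros of random analytic functions. \emph{Ann. Probab.} 42 (2014), 1374--1395.
\bibitem{Kac} M.~Kac. On the average number of real roots of a random algebraic equation. \emph{Bull. Amer. Math. Soc.} 49 (1943), 314--320; II, \emph{Proc. London Math. Soc.} (2) 50 (1949), 390--408.
\bibitem{LS} B.~F.~Logan and L.~A.~Shepp. Real zeros of random polynomials, I and II. \emph{Proc. London Math. Soc.} (3) 18 (1968), 29--35 and 308--314.
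\bibitem{S1} K.~S\"oze. Real zeroes of random polynomials, I: Flip-invariance, Tur\'an's lemma, and the Newton--Hadamard polygon. arXiv:1601.04850, 2016.
\bibitem{S2} K.~S\"oze. Real zeroes of random polynomials, II: Descartes' rule of signs and anti-concentration on the symmetric group. arXiv:1601.04858, 2016.
\bibitem{TV} T.~Tao and V.~Vu. Local universality of zeroes of random polynomials. \emph{Int. Math. Res. Not.} 2015, no.~13, 5053--5139.
\end{thebibliography}

\end{document}
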